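\documentclass[prd,aps,twocolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\def \d {{\rm d}}
\def \tho {\textrm{\TH}}
\def \bk {{\bf k}}
\def \bn {{\bf n}}
\def \bm {{\bf m}}
\def \re {{\rm Re}\,}
\def \im {{\rm Im}\,}

\begin{document}

\title{\bf Uniqueness of accelerating Kerr--Newman black holes in (anti-)de~Sitter space-time without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
The accelerating Kerr--Newman--(anti-)de~Sitter metric is derived from the existence of one shear-free null congruence and one horizon. The congruence is geodesic and aligned with the Maxwell field. The horizon is non-expanding, has spherical sections, and may be pierced by any finite number of non-spinning strings. If its stability operator has no zero mode, the space-time along the rays is shown to be stationary, axially symmetric and of type~D, and is identified explicitly. The same holds for any Killing horizon, extremal or not. No analyticity or asymptotic conditions are used. A rotating or accelerating black hole of this kind can carry at most two strings.
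\end{abstract}

\maketitle

\section{Introduction}

Accelerating and rotating charged black holes with a cosmological constant $\Lambda$ belong to the Pleba\'nski--Demia\'nski family \cite{PD}. Building on \cite{HT}, Podolsk\'y and Griffiths \cite{PG} isolated the members which have no NUT parameter, and wrote them in terms of six physical parameters. Their metric has since been extended to include the NUT parameter in convenient ways \cite{PV,Ast,Pod}, and recently to gauged supergravity \cite{VP}. These results establish that the black holes exist. Here we ask whether there are any others.

Completeness is known among solutions of type~D which have two shear-free geodesic null congruences, both aligned with the Maxwell field \cite{DKM,Gar}. A classification which admits non-aligned fields assumes type~D, stationarity and axial symmetry \cite{OP}. With only one such congruence, the class is far larger. It contains the radiative Robinson--Trautman solutions and their twisting analogues \cite{ES}, which in general have no symmetry.

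Another approach starts from the horizon. Axially symmetric vacuum isolated horizons of type~D were found in \cite{LP,DLP}, and related to accelerating black holes in \cite{DLO}. Lewandowski and Szereszewski \cite{LS} deduced the axial symmetry by imposing type~D on both branches of a bifurcate horizon. A related electrovacuum result for $\Lambda=0$ is given in \cite{CRV}. For extremal horizons, axial symmetry has been proved for smooth sections \cite{DL,CKL}, and the axially symmetric conical sections are known \cite{MP}. In all this work, the horizon is taken to be stationary from the outset.

The purpose of this paper is to show that one congruence and one non-expanding horizon are enough. Stationarity, axial symmetry, the second congruence and the number of strings are then consequences of the field equations. Moreover, it is the space-time which is determined, and not only its horizon. The result holds with charges and for every value of $\Lambda$.

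\section{Charged black holes with one shear-free congruence}

The metric of \cite{PG} is
\begin{equation}
\begin{split}
\d s^2={1\over\Omega^2}\Big\{&{Q\over\varrho^2}[\d t-a\sin^2\theta\,\d\phi]^2-{\varrho^2\over Q}\d r^2-{\varrho^2\over P}\d\theta^2\\
&-{P\over\varrho^2}\sin^2\theta\,[a\,\d t-(r^2+a^2)\d\phi]^2\Big\},
\end{split}
\label{metric}
\end{equation}
where $\Omega=1-\alpha r\cos\theta$, $\varrho^2=r^2+a^2\cos^2\theta$ and
\begin{align*}
P&=1-2\alpha m\cos\theta\\
&\quad+\big(\alpha^2(a^2+e^2+g^2)+\tfrac13\Lambda a^2\big)\cos^2\theta,\\
Q&=(a^2+e^2+g^2-2mr+r^2)(1-\alpha^2r^2)\\
&\quad-\tfrac13\Lambda(a^2+r^2)r^2.
\end{align*}
In terms of $F=(r+ia\cos\theta)/\Omega$, its Weyl scalar is
\begin{equation}
\Psi_2={1\over F^3}\Big(-m(1-i\alpha a)+(e^2+g^2){1+\alpha r\cos\theta\over r-ia\cos\theta}\Big).
\label{Psi}
\end{equation}
Its Maxwell scalar is $\Phi_1=\frac12(e+ig)F^{-2}$, up to a conventional phase, and $\Phi_{11}=2|\Phi_1|^2$ (see also \cite{GP}). We understand (\ref{metric}) to be continued analytically along its principal null rays, through the horizons and through $r=\infty$.

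\subsection{Assumptions and result}

Consider a smooth solution of the Einstein--Maxwell equations with any $\Lambda$. Suppose that it has a shear-free geodesic null congruence (the ``rays'') whose tangent $\bk$ is aligned with the Maxwell field, so that $\Phi_0=0$. The Goldberg--Sachs theorem \cite{ES} then gives $\Psi_0=\Psi_1=0$.

Let $H$ be a null hypersurface with zero expansion which the rays cross transversally. Let $\bn$ be tangent to its generators, with $\bk\cdot\bn=1$. The remaining tetrad vectors $\bm,\bar\bm$ are tangent to $H$. Two one-forms on $H$ are defined by
$$\nabla_X\bn=\omega(X)\,\bn,\qquad \vartheta(X)=\bk\cdot X.$$
The spin coefficients $\rho$ and $\tau$ refer to $\bk$. We assume the following.

(1) There is a section $S$ which meets each generator once. It is a sphere from which a finite, possibly empty, set of points has been removed. These are the positions of strings or struts.

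(2) Each such point is conical, with an angle $2\pi\beta$ where $\beta>0$ is not an integer. That is, the metric of $S$ near it is $\gamma^2|\d z|^2$, with $\gamma/|z|^{\beta-1}$ lying between positive constants.

(3) For some normalisation of $\bn$, the following are bounded on $S$: the scalars $\rho,\tau,\Phi_1,\Psi_2$, the gradients along $S$ of the last two, and the restrictions of $\omega$ and $\vartheta$.

(4) On $H$, $\rho$ is not identically zero, and $\Phi_1$ and $\Psi_2$ are not both identically zero.

In the absence of strings, (2) and (3) are automatic. Otherwise, the bounds on $\omega$ and $\vartheta$ exclude the torsion singularities which accompany a NUT parameter. Assumption (4) only excludes Kundt congruences and horizons without mass or charge.

With $K$ the Gaussian curvature of $S$, we introduce the real operator
\begin{equation}
{\cal L}=(\nabla+\omega)^2-K+2\Phi_{11}+\Lambda
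\label{L}
\end{equation}
on $S$. Up to its sign and taking the adjoint, this is the stability operator of $S$ as a marginally trapped surface \cite{AMS}.

\medskip\noindent
{\bf Theorem.} {\it Assume (1)--(4) and one of the following.}

(A) {\it The equation ${\cal L}\psi=0$ has no non-zero bounded solution.}

(B) {\it $H$ is a Killing horizon, of any surface gravity. Its Killing vector $\xi$ preserves the Maxwell field and the congruence, and (3) holds for $\bn=\xi$.}

\noindent
{\it If $\tau\not\equiv0$ on $H$, there are at most two conical points. The region covered by the rays through $H$ is then locally isometric to (\ref{metric}), with the same Maxwell field and $(a,\alpha)\ne(0,0)$. The horizon corresponds to a root $r_h>0$ of $Q$ with $|\alpha|r_h<1$.

If $\tau\equiv0$, this region is locally the Reissner--Nordstr\"om--(anti-)de~Sitter solution, or its planar or hyperbolic analogue.}

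\medskip\noindent
In case (A), the rays through at most one section of $H$ are omitted. This section is the bifurcation surface, which the coordinates of (\ref{metric}) do not reach.

Condition (A) involves no symmetry. For smooth sections, it is the genericity condition of Ashtekar, Beetle and Lewandowski \cite{ABL}, and it follows from strict stability. It is examined for (\ref{metric}) in Sec.~\ref{range}.

For $\Lambda\ne0$, alignment need not be assumed separately. Van den Bergh \cite{VdB} has shown that a geodesic and shear-free repeated principal direction of a non-zero Weyl tensor is then necessarily aligned with the Maxwell field.

\subsection{The field equations on the horizon}

We use the GHP formalism in the conventions of \cite{PR}, Sec.~4.12. On $H$ we have $\kappa'=\rho'=0$. The Raychaudhuri equation gives $\sigma'=\Phi_2=0$, and hence $\Psi_3=\Psi_4=0$. The operators $\tho'$, $\eth$ and $\eth'$ are tangent to $H$. There, the Maxwell, Bianchi and Ricci equations give
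\begin{align}
&\tho'\Phi_1=0,\qquad \tho'\Psi_2=0,\label{e1}\\
&\eth\Phi_1=2\tau\Phi_1,\qquad \eth\Psi_2=(3\Psi_2-2\Phi_{11})\tau,\label{e2}\\
&\eth\tau=\tau^2,\qquad \eth\rho=(\rho-\bar\rho)\tau,\label{e3}\\
&\tho'\rho=N\equiv\eth'\tau-\tau\bar\tau-\Psi_2-\tfrac13\Lambda.\label{e4}
\end{align}
On a quantity of type $\{p,q\}$, the commutators are
\begin{align}
[\tho',\eth]&=-\tau\tho',\label{c1}\\
[\eth,\eth']&=(\rho-\bar\rho)\tho'+p(\Psi_2-\Phi_{11}-\tfrac16\Lambda)\nonumber\\
&\qquad-q(\bar\Psi_2-\Phi_{11}-\tfrac16\Lambda).\label{c2}
\end{align}

We call a quantity \emph{steady} if $\tho'$ annihilates it. By (\ref{c1}) and its conjugate, $\eth$ and $\eth'$ preserve this property, so steady quantities may be treated as fields on $S$. For those of type $\{\pm1,\mp1\}$, (\ref{c2}) becomes $[\eth,\eth']=\mp K$, where
\begin{equation}
K=-\Psi_2-\bar\Psi_2+2\Phi_{11}+\tfrac13\Lambda.
\label{K}
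\end{equation}
On type $\{1,1\}$, we have $\tho'=\bn+\omega(\bn)$ and $\eth=\bm+\omega(\bm)$. The operator
$${\cal M}=\eth'\eth+\Psi_2+\tfrac13\Lambda$$
therefore equals $\frac12{\cal L}$ on steady quantities of this type.

\subsection{The conical points}
\label{tools}

Two standard facts allow the conical points to be handled. First, let $B$ be a bounded field of spin weight one. In a suitable complex coordinate, $\eth L=B$ reads $\partial_{\bar z}L=\gamma B/\sqrt2$. The right side is in $L^p$ for some $p>2$. The Cauchy transform thus gives a solution on the whole Riemann sphere which is in $W^{1,p}$, and so is continuous \cite{Vek}. This has two consequences.

(a) Any solution of $\eth\eta=B\eta$ which is square integrable with respect to $\d^2z$ is a constant multiple of $e^L$. Indeed, $e^{-L}\eta$ is holomorphic and its singularities are removable.

(b) For bounded $Z$, the equation $\eth\eta-B\eta=Z$ has a solution in $W^{1,p}$.

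Secondly, there are logarithmic cut-off functions $\zeta\to1$ which vanish near the conical points and satisfy $\int|\nabla\zeta|^2\d A\to0$. Hence the divergence of a square integrable vector field has zero integral. In particular, applying (\ref{c2}) to a steady quantity of type $\{1,1\}$ shows that $\im\Psi_2$ is proportional to the curl of $\omega$. Since $\omega$ is bounded,
\begin{equation}
\int_S\im\Psi_2\,\d A=0.
\label{nut}
\end{equation}

\section{The geometry of the horizon}

In this section we use neither (A) nor (B). We may solve $\eth\ln f=-\tau$ on $S$, so that $f$ is bounded away from zero and infinity. By (\ref{e2}) and (a), $\Phi_1$ is a constant multiple of $f^{-2}$. If it vanishes, $\Psi_2$ is a non-zero multiple of $f^{-3}$.

In either case, (\ref{e1}) and (\ref{e2}) show that $\tau$ is steady, and (3) shows that $\d f$ is bounded. Putting $h=f^3\Psi_2$ and $2\Phi_{11}=\epsilon/|f|^4$, with $\epsilon\ge0$ constant, we obtain
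\begin{equation}
\eth^2f=0,\qquad \eth h=\epsilon\,\eth f/\bar f^2.
\label{fh}
\end{equation}
For $\epsilon=0$, the first of these is the type~D equation of \cite{LP,DLP}.

\subsection{An integral identity}

Let us write
\begin{gather*}
u=\eth f,\quad v=\eth'f,\quad w=\eth\eth'f,\quad J=|v|^2-|u|^2,\\
\Sigma=\eth'^2f,\qquad \chi=\eth'h-\epsilon v/\bar f^2.
\end{gather*}
Using $\eth u=0$ and the commutator, we find
\begin{align}
\eth'(u\bar w)&=|w|^2-K|u|^2,\label{i1}\\
\eth(\bar v\Sigma)-\eth'(\bar vw)&=|\Sigma|^2-|w|^2+K|v|^2.\label{i2}
\end{align}
These are Bochner identities of the kind used for extremal K\"ahler metrics \cite{Cal}. Now $u$, $v$ and $K$ are bounded. Multiplying by $\zeta^2$ and using the Cauchy--Schwarz inequality shows first that $w$, and then that $\Sigma$, is square integrable. The sum of the two identities therefore gives
\begin{equation}
\int_S\big(|\Sigma|^2+KJ\big)\d A=0.
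\label{i3}
\end{equation}

The form $J\,\d A$ is a constant multiple of $\d f\wedge\d\bar f$. Thus, for any smooth function $E$ of $f$ and $\bar f$, the form $EJ\,\d A$ is the pull-back by $\ln f$ of a two-form on the complex plane. It has a bounded primitive, and so
\begin{equation}
\int_S E(f,\bar f)\,J\,\d A=0.
\label{deg}
\end{equation}
When $\epsilon=0$, $h$ is constant and $K$ is such a function. It follows that $\Sigma=0$.

When there is a charge, $K$ is not given as a function of $f$, and a further identity is needed. From (\ref{fh}),
\begin{equation}
\eth\chi=\epsilon\big[\eth'(u/\bar f^2)-\eth(v/\bar f^2)\big]=2\epsilon J/\bar f^3.
\label{chi}
\end{equation}
It then follows that
\begin{gather*}
\eth(\bar h\chi)=|\chi|^2+\epsilon\,{\bar v\chi\over f^2}+2\epsilon\bar\Psi_2J,\\
\eth'\Big({h\bar v\over f^2}\Big)-\eth\Big({h\bar u\over f^2}\Big)={\bar v\chi\over f^2}+{\epsilon J\over|f|^4}-2\Psi_2J.
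\end{gather*}
The left sides are divergences of bounded fields. Eliminating $\bar v\chi$ and using (\ref{deg}), we obtain
$$\int_S\big(|\chi|^2+2\epsilon(\Psi_2+\bar\Psi_2)J\big)\d A=0.$$
By (\ref{K}), $K+\Psi_2+\bar\Psi_2$ is a function of $|f|$. Combining this result with (\ref{i3}) therefore gives
\begin{equation}
\int_S\Big(|\Sigma|^2+{|\chi|^2\over2\epsilon}\Big)\d A=0.
\label{main}
\end{equation}

Thus $\Sigma=\chi=0$ in all cases. We also have $J=0$. For $\epsilon>0$ this follows from (\ref{chi}). For $\epsilon=0$, the conditions $\eth u=\eth'v=0$ imply $\d w=-K\d f$. Hence $0=\d K\wedge\d f=3\bar h\bar f^{-4}\d\bar f\wedge\d f$, with $h\ne0$.

\subsection{Axial symmetry and the number of strings}

If $\tau\equiv0$, then $f$, $\Phi_1$, $\Psi_2$ and $K$ are constants, and $\Psi_2$ is real by (\ref{nut}). For the remainder of this section, let $\tau\not\equiv0$.

Since $\eth^2f=\eth'^2f=0$, the Hessians of $\re f$ and $\im f$ are pure traces. Their gradients, rotated through a right angle, are therefore Killing vectors of $S$. These are everywhere parallel because $J=0$, so they are constant multiples of a single Killing vector $Y$. Thus $f$ is an affine function of a real potential $x$ for $Y$.

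The component $Y^z$ is holomorphic. As $|Y|$ is bounded, $Y^z$ is meromorphic at a conical point, say of order $j$. Unless it has a simple zero with imaginary derivative, some orbit of $Y$ tends to this point in one direction. Along that orbit $|Y|$ is a non-zero constant, whereas $|Y|$ is comparable to $|z|^{\beta+j-1}$. This would require $\beta$ to be an integer.

Every conical point is therefore a simple zero of rotational type, as is every regular zero of a Killing vector. A holomorphic vector field on the sphere has exactly two zeros. So $Y$ is a rotation, and \emph{strings can occur only at its two poles}.

After multiplying $f$ by a constant and shifting $x$, the metric of $S$ and the potential take the form
\begin{equation}
{\d x^2\over G(x)}+G(x)\,\d\varphi^2,\qquad f=x+ib.
\label{S}
\end{equation}
Here $b$ is a real constant, $x\in[x_-,x_+]$ and $G(x_\pm)=0$. Equation (\ref{fh}) with $\chi=0$ gives $\d h=\epsilon\,\d x/\bar f^2$. Using also $K=-\frac12G''$ in (\ref{K}), we find
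\begin{equation}
\begin{split}
\Psi_2&=(\mu-\epsilon/\bar f)f^{-3},\\
G&=2\,\re{\mu\over f}-{\epsilon\over|f|^2}-\tfrac13\Lambda x^2+c_1x+c_0,
\end{split}
\label{G}
\end{equation}
with $\mu$ a complex constant and $c_0,c_1$ real. In particular, $|\tau|=\sqrt{G/2}/|f|$ is $O(|z|^\beta)$ at a conical point, and $N$ is bounded.

\subsection{Identification of the parameters}
\label{ident}

The values of $f$ fill a straight segment from $f_-$ to $f_+$ which does not contain zero. Writing $r$ for $r_h$, the equation
$${f_+\over f_-}={(r+ia)(1+\alpha r)\over(r-ia)(1-\alpha r)}$$
thus determines $a/r$ and $\alpha r\in(-1,1)$. The function $f$ is then a constant multiple of
$$F=r+(\alpha r^2+ia)\,{\cos\theta/\Omega},$$
and this defines $\theta\in[0,\pi]$ on $S$.

We scale $x$ so that $\d x=\d(\cos\theta/\Omega)$ and $f=F/(\alpha r^2+ia)$, and let $x_0$ be its value at $\theta=\frac\pi2$. The remaining parameters are fixed in turn: $r>0$ by $G(x_0)=r^{-2}$, then $e$ and $g$ by $\Phi_1$, and finally $m$ by $Q(r)=0$.

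For these parameters, the horizon of (\ref{metric}) has the form (\ref{S}) with the same $f$ and $\epsilon$, and with
$$\tilde G={P\sin^2\theta\over\Omega^2\varrho^2}.$$
This agrees with $G$ at $x_-$, $x_0$ and $x_+$. Its Weyl scalar (\ref{Psi}) has the form (\ref{G}). So does $\tilde G$, by (\ref{K}) near $\theta=\frac\pi2$ where $P>0$, and hence everywhere by analyticity.

It also satisfies (\ref{nut}). In $\Psi_2\,\d x$, the imaginary part of the charge term is odd in $\cos\theta$. The mass term integrates to $-2mr(1+\alpha^2a^2)/(r^2+a^2)^2$, which is real.

Let $\delta$ denote the difference between the two horizons. If $b\ne0$, then (\ref{G}) shows that $|f|^2\delta G$ is a real cubic, which must be $C(x-x_-)(x-x_0)(x-x_+)$. Evaluating it at $x=-ib$ gives $\delta\mu=Cf_-f_0f_+/(2ib)$, where $f_0=f(x_0)$. The condition (\ref{nut}) becomes
\begin{align*}
0&=\tfrac12\,\im\big[\delta\mu\,(f_-^{-2}-f_+^{-2})\big]\\
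&=-{C(x_+-x_-)\over4b}\,\re\Big({f_0\over f_+}+{f_0\over f_-}\Big).
\end{align*}
The last factor is $2r^2/(r^2+a^2)$, so $C=0$ and $\delta\mu=0$.

If $b=0$, then $x$ has a fixed sign and (\ref{nut}) gives $\im\delta\mu=0$. Also $x\,\delta G$ is a quadratic with three roots, so it vanishes.

In both cases, the metric of $S$ and the fields $\tau$, $\Phi_1$ and $\Psi_2$ are exactly those of (\ref{metric}). The period of $\varphi$ remains free, and sets the tensions of the strings.

When $\tau\equiv0$, we compare instead with the static metric for which
$$g_{tt}=Kr_h^2-{2m\over r}+{e^2+g^2\over r^2}-\tfrac13\Lambda r^2.$$
Here $r_h>0$ is chosen so that $Kr_h^2=\pm1$ or $0$, the charges are fixed by $\Phi_1$, and $m$ by $g_{tt}(r_h)=0$. The values of $\Psi_2$ then agree by (\ref{K}).

\section{Stationarity and the space-time along the rays}

We next show that $\bn$ can be normalised so that
\begin{equation}
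\omega(\bn)=\kappa,\qquad \omega(\bm)=-\tau,\qquad \bn(\rho)=0,\qquad \kappa\rho=N,
\label{stat}
\end{equation}
where $\kappa$ now denotes a constant surface gravity. The second condition is equivalent to the invariance of $\vartheta$ along $\bn$.

In case (B), we take $\bn=\xi$. The second and third conditions then hold by symmetry, and the fourth is (\ref{e4}). The constancy of $\kappa$ follows on applying (\ref{c1}) to the quantity of type $\{1,1\}$ which equals one.

\subsection{The origin of the time translation}

In case (A), no such vector is given, and it has to be constructed. We first find a \emph{complex} quantity $T$ of type $\{1,1\}$ such that
\begin{equation}
\tho'T=1,\qquad (\eth+\tau)T=0,
\label{T}
\end{equation}
and then show that it can be made real. (Complex cuts of a horizon were used to describe shear-free congruences by Adamo and Newman \cite{AN}.)

Extend $\bn$ affinely from $S$. Let $V$ be the affine parameter which vanishes on $S$, regarded as being of type $\{1,1\}$. By (\ref{c1}), $(\eth+\tau)V$ is steady. On $S$ it equals $\bm(V)$. This is bounded, since $\bm-\bm(V)\bn$ is tangent to $S$ and $\vartheta$ takes the value $-\bm(V)$ on it.

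By (b), there is a steady $V_0$ in $W^{1,p}$ with $(\eth+\tau)V_0=(\eth+\tau)V$. Then $T=V-V_0$ satisfies (\ref{T}). We are still free to add to $T$ any multiple of the bounded, non-zero steady solution $V_1$ of $(\eth+\tau)V_1=0$.

Now consider $X=\rho+{\cal M}T$. Using (\ref{T}), this is
\begin{equation}
X=\rho-NT-\tau(\eth'+\bar\tau)(T-\bar T).
\label{X}
\end{equation}
It is steady by (\ref{e4}). It is also square integrable with respect to $\d^2z$, because $\tau/\gamma=O(|z|)$ at a conical point.

The quantity $\eth T=-\tau T$ has type $\{2,0\}$, and $\eth(\tau T)=0$ by (\ref{e3}). Hence (\ref{c2}) and (\ref{e2}) give
\begin{align*}
\eth\eth'\eth T&=-(\rho-\bar\rho)\tau-(2\Psi_2-2\Phi_{11}-\tfrac13\Lambda)\tau T,\\
\eth\big[(\Psi_2+\tfrac13\Lambda)T\big]&=(2\Psi_2-2\Phi_{11}-\tfrac13\Lambda)\tau T.
\end{align*}
Adding these to $\eth\rho=(\rho-\bar\rho)\tau$, we obtain $\eth X=0$.

The same calculation gives $\eth({\cal M}V_1)=0$. Moreover, ${\cal M}V_1=-NV_1-\tau(\eth'+\bar\tau)V_1$ is square integrable, and it is non-zero by (A). By (a), $X$ is therefore a constant multiple of ${\cal M}V_1$. We can thus use the freedom in $T$ to put $X=0$.

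Finally, (\ref{c2}) applied to $\bar T$ shows that $\bar X=\rho+{\cal M}\bar T$. It follows that
\begin{equation}
{\cal L}(T-\bar T)=2(X-\bar X)=0.
\end{equation}
Since $T-\bar T$ is steady and bounded, (A) implies that $T$ is real. Equation (\ref{X}) then reduces to $\rho=NT$.

The function $T$ vanishes at most once on each generator. Away from these points, we replace $\bn$ by $T\bn$ and $\bk$ by $\bk/T$. This gives (\ref{stat}) with $\kappa=1$. (The time orientation plays no part in what follows.)

\subsection{The expansion and twist of the rays}

The horizon of (\ref{metric}) is generated by $\partial_t+a(r_h^2+a^2)^{-1}\partial_\phi$. With the ingoing principal congruence, it satisfies (\ref{stat}) with
\begin{equation}
\tilde\kappa={Q'(r_h)\over2(r_h^2+a^2)},\quad
\tilde\rho={(r_h^2+a^2)\,\Omega\,(1+i\alpha a\cos^2\theta)\over\varrho^2\,(r_h+ia\cos\theta)},
\label{ref}
\end{equation}
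where $\tilde\rho=-\bk(\ln F)$ is nowhere zero. For the static comparison metric, $\tilde\rho=1/r_h$. Multiplying the Killing vector by a constant $c$ changes these to $c\tilde\kappa$ and $\tilde\rho/c$. By Sec.~\ref{ident}, the function $N$ is the same for both space-times, so that $\kappa\rho=\tilde\kappa\tilde\rho$.

If $\kappa\ne0$, then $\tilde\kappa\ne0$ by (4). A rescaling gives $\tilde\kappa=\kappa$ and $\tilde\rho=\rho$.

If $\kappa=0$, which occurs only in case (B), then $\tilde\kappa=0$. We now need two other equations. By (\ref{stat}), $\d\vartheta$ is the pull-back of $\pm2\,\im\rho\,\d A$, the sign being fixed by the orientation. Since $\vartheta$ is bounded, this and (\ref{e3}) give
\begin{equation}
\bm(\rho)=(2\rho-\bar\rho)\tau,\qquad \int_S\im\rho\,\d A=0.
\label{ext}
\end{equation}
For $\tau\equiv0$, it follows that $\rho$ is a real constant.

Otherwise, the first equation has the form $\bm(\rho)=B\rho$ with $|B|\le3|\tau|$. By (a), a bounded solution which vanishes at one point vanishes everywhere. The real space of such solutions is therefore at most two-dimensional. It is spanned by
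$${i\over f^2\bar f}\qquad\hbox{and}\qquad{|f|^2+2ibx\over f^2\bar f}.$$
The integrals of their imaginary parts over $x$ are the differences between the poles of $-\frac12|f|^{-2}$ and $-bx|f|^{-2}$. These could both vanish only if $x_-=-x_+$ and $b=0$, but $f$ would then have a zero.

The solutions of (\ref{ext}) thus form a single real line, which contains $\tilde\rho$. Again, a rescaling gives $\tilde\rho=\rho$.

\subsection{Integration along the rays}

The two horizons now have the same metric and the same $\kappa$, $\rho$, $\tau$, $\Phi_1$ and $\Psi_2$. On each, we may locally write $\bn=\partial_{t'}$ and $\vartheta=\d t'+{\cal A}$, where ${\cal A}$ is a one-form on $S$ whose curl is fixed by $\im\rho$. After a shift of $t'$ by a function on $S$, the forms $\vartheta$ coincide, and so do the tetrads. The derivatives
$$\nabla_\bn\bk=-\kappa\bk-\bar\tau\bm-\tau\bar\bm,\qquad \nabla_\bm\bk=\tau\bk-\bar\rho\,\bm$$
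then also agree.

In each space-time, we carry the coordinates of $H$ along the rays and write $\bk=\partial_\lambda$, with $\lambda$ an affine parameter which vanishes on $H$. The tetrad is parallelly propagated. The radial field equations include
$$\partial_\lambda\rho=\rho^2,\quad \partial_\lambda\Phi_1=2\rho\Phi_1,\quad \partial_\lambda\Psi_2=3\rho\Psi_2+2\rho\Phi_{11}.$$
These three scalars are therefore the same functions in both space-times.

Each coordinate vector $W$ is a Jacobi field. Since $\Psi_0=\Psi_1=\Phi_{00}=\Phi_{01}=0$, its equation is
$$\nabla_\bk\nabla_\bk W=\pm\big(\Psi_2+\bar\Psi_2+2\Phi_{11}-\tfrac13\Lambda\big)(\bk\cdot W)\,\bk,$$
where the sign depends only on the curvature convention. The initial values of $W$ and $\nabla_\bk W=\nabla_W\bk$ have been shown to agree. Hence the tetrad components of all coordinate vectors agree, and so do the metrics.

The coefficients in these equations are rational in $\lambda$, and are regular as long as $\rho$ is finite. The agreement thus extends along the whole of each ray, although the space-time was only assumed to be smooth.

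The Maxwell two-forms ${\rm F}$ agree on $H$, where $\Phi_0=\Phi_2=0$. Their Lie derivatives along $\bk$ are $\d(i_\bk{\rm F})$, and $i_\bk{\rm F}$ is determined by $\Phi_1$ and the metric. They therefore agree everywhere. This completes the proof.

\section{The nature of the stability condition}
\label{range}

It remains to confirm that (A) holds for the black holes of interest. Take a section of the horizon of (\ref{metric}) on which the advanced time is constant, and assume $P>0$ and $|\alpha|r_h<1$. In the coordinates (\ref{S}), the restriction of $\omega$ is $\tilde\kappa{\cal A}-\hat\tau$, where
$${\cal A}={a\sin^2\theta\over\varrho^2}\,\d\varphi,\qquad \hat\tau=-\d\ln|f|-G\,(\arg f)_{,x}\,\d\varphi.$$
Here $\hat\tau$ is the real one-form for which $\hat\tau(\bm)=\tau$. Substituting this and (\ref{e4}) in (\ref{L}) gives
$${\cal L}\psi=|f|^{-2}\nabla\cdot(|f|^2\nabla\psi)+D(x)\,\psi_{,\varphi}-U\psi,$$
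where the function $D$ will not be needed, and
\begin{align*}
U&=2\,\re N+2\tilde\kappa\,\hat\tau\cdot{\cal A}-\tilde\kappa^2|{\cal A}|^2\\
&={\tilde\kappa\,\Omega\over\varrho^2}\Big[2(r_h+\alpha a^2\cos\theta)-{\tilde\kappa a^2\Omega\sin^2\theta\over P}\Big].
\end{align*}
Multiply ${\cal L}\psi=0$ by $\zeta^2|f|^2\psi$, with an axially symmetric cut-off, and integrate. The term in $D$ drops out, and there is no bounded zero mode if $U>0$.

For $a=0$, this holds whenever $\tilde\kappa>0$, with any $\Lambda$.

For $\Lambda=0$, it holds on the outer horizon $r_+$ of every non-extremal black hole with $|\alpha|r_+<1$. Indeed, if $r_-$ is the inner horizon, then $P=\Omega(1-\alpha r_-\cos\theta)$, $a^2\le r_+r_-$ and $\tilde\kappa a^2<\frac12r_+$. The claim follows from
$$(r_++\alpha a^2\cos\theta)(1-\alpha r_-\cos\theta)>r_+(1-|\cos\theta|)$$
(with equality possible at the equator) and $\sin^2\theta\le2(1-|\cos\theta|)$. By continuity, $U$ remains positive for sufficiently small $\Lambda$ of either sign.

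\section{Conclusion}

The six-parameter metric (\ref{metric}) has been shown to contain every rotating or accelerating black hole which satisfies (1)--(4) and either (A) or (B). Within the aligned algebraically special class, this is a result of Birkhoff type. If the rays cross a strictly stable horizon which has zero expansion and smooth spherical sections, the space-time along them is stationary. With strings, the same is true under (A). Unless the solution is locally of Reissner--Nordstr\"om type, there are at most two strings and they lie along one axis.

The limits of the result should also be noted. The isometry is local, and applies to the region reached by the rays. Spinning strings, and hence NUT parameters, have been excluded. When $\Lambda=0$, alignment cannot be omitted, as the non-aligned black holes classified in \cite{OP} show. Finally, if ${\cal L}$ has a zero mode and no Killing vector is given, the argument does not force $T$ to be real. We have not determined whether non-stationary space-times occur in that case.

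\end{document}
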